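# Sharp posterior contraction rates for inverse problems with unknown operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian linear inverse problems with noise level $\epsilon$ in the data and noise level $\delta$ in the operator. We show that posterior distributions attain the minimax rate adaptively, without logarithmic loss, and for every ratio of the two noise levels. For $\delta\lesssim\epsilon$ one hierarchical product prior suffices, even if the number of unknown operator coefficients is quadratic in the dimension of the approximation space. For larger $\delta$ the optimal rate depends on the structure of the operator, and we attain it with explicit priors for diagonal, banded and full matrices. For general compact families we prove that, given any estimator, some posterior has essentially at most twice its risk at every parameter.

## 1 Introduction

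In many inverse problems, such as blind deconvolution, the forward operator is known only approximately. The Bayesian answer is to put a prior on the operator as well. We ask whether the posterior then pays more for this uncertainty than the best estimator does.

Following Trabs [20], we observe
$$Y=K_\theta f+\epsilon Z,\qquad T=\theta+\delta W,\tag{1.1}$$
where $f$ is an unknown $L^2$-function on a $d$-dimensional domain, $K_\theta$ is a linear operator depending on a nuisance parameter $\theta$, and $Z,W$ are independent white noises. Three models serve as benchmarks:

- **A.** $\theta\in\mathbb R^p$ is finite dimensional.
- **B.** $K_\theta$ is diagonal in a known basis and $\theta$ is its diagonal.
- **C.** $\theta$ is the whole matrix of the operator.

Let $s$ be the Sobolev regularity of $f$, let $t$ be the degree of ill-posedness, and put
$$r(\eta):=\eta^{2s/(2s+2t+d)}.$$
For a known operator the minimax rate is $r(\epsilon)$. In Model C it is $r(\epsilon\vee\delta)$ [5, 10]. In Model B it is $r(\epsilon)+\delta^{1\wedge s/t}$, see [11] and the earlier work [1]. Block diagonal operators are treated in [4].

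The Bayesian theory for (1.1) is due to Trabs. His general contraction theorem [20, Theorem 5] gives the rate $r(\epsilon\log(1/\epsilon))$ for known $s$, and an empirical Bayes method adapts to $s$ at a further logarithmic cost [20, Theorems 10 and 13]. These rates require:

- a self-adjoint banded operator;
- no more unknown coefficients than basis functions, which excludes Model C;
- $\epsilon^q\lesssim\delta\lesssim\epsilon$ for some $q>1$, with a non-adaptive extension to $\log\delta\simeq\log\epsilon$ for bandwidth zero.

Later work concerns Bernstein–von Mises theorems for a scalar $\theta$ [16, 17] and learning the operator itself [2]. For known operators we refer to [9, 14, 19]. Adaptation without logarithms is known in direct models [6] and for known diagonal operators [12].

We prove the following results. None of the priors depends on $s$.

| Operator | Noise levels | Contraction rate | Result |
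|---|---|---|---|
| Lipschitz families, including A, B, banded C | $\delta\lesssim\epsilon$ | $r(\epsilon)$ | Theorem 5 |
| Model B, banded Model A | all | $r(\epsilon)+\delta^{1\wedge s/t}$ | Theorem 9 |
| banded Model C | all | $r(\epsilon)+\delta^{1\wedge 2s/(2t+d)}$ | Theorem 9 |
| Model C, no band structure | all | $r(\epsilon\vee\delta)$ | Theorem 10 |
| any compact family | all | that of any given estimator | Theorem 11 |

The rates in the first four rows cannot be improved over the respective classes. In particular, the three models stop being equally difficult once $\delta$ is large enough relative to $\epsilon$. The priors in these rows are explicit. The last row needs no structure, but its prior comes from a fixed point theorem. We do not have an explicit prior in that generality.

The main obstacle is the dimension of $\theta$. An $n\times n$ matrix costs at least $e^{-cn^2}$ in a joint small ball condition, while the optimal rate allows only $e^{-Cn}$. We avoid this cost by conditioning on $T$ first. For $\delta\gg\epsilon$ we additionally make $f$ and $\theta$ dependent under the prior.

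Section 2 fixes the setting and Section 3 contains a general contraction theorem. It is applied to a hierarchical prior in Section 4. Section 5 treats arbitrary noise levels and Section 6 gives lower bounds. The proofs are collected in Section 7.

## 2 Setting and posterior distribution

Let $(\varphi_k)$ be an orthonormal basis of $L^2$ in which each index has a level $|k|\in\{0,1,\dots\}$, with $\simeq2^{jd}$ indices on level $j$. Wavelets and dyadically grouped trigonometric bases are examples. Let $V_j=\operatorname{span}\{\varphi_k:|k|\le j\}$ and $d_j=\dim V_j\simeq2^{jd}$. We write $P_j$ for the orthogonal projection onto $V_j$ and $\Delta_j$ for that onto level $j$. Set
$$\|f\|_{H^s}^2=\sum_{j\ge0}2^{2js}\|\Delta_jf\|^2,\qquad H^s(R)=\{f:\|f\|_{H^s}\le R\},\qquad \Sigma\varphi_k=2^{-|k|t}\varphi_k .$$
For $\eta\in(0,1)$ let $j(\eta)$ be the smallest $j$ with $2^{j(s+t+d/2)}\ge1/\eta$. Then
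$$2^{-js}\simeq\eta\,2^{jt}\sqrt{d_j}\simeq r(\eta)\qquad\text{for }j=j(\eta).\tag{2.1}$$

The parameter $\theta$ is a finite or infinite real sequence, and $W$ has i.i.d. standard normal coordinates. The data are generated by $(f_0,\theta_0)$, with expectation $\mathbb E_0$. We abbreviate $K_0=K_{\theta_0}$ and $g_0=K_0f_0$. Throughout, $s>0$ and $L,Q,R\ge1$. Constants may depend on the constants in the assumptions, but never on $\epsilon,\delta,f_0,\theta_0$.

For a prior $\Pi(df\,|\,\theta)\Pi_\theta(d\theta)$ we apply Bayes' formula first to $T$ and then to $Y$:
$$\Pi(df,d\theta\,|\,Y,T)\propto\exp\Big(\frac{\langle K_\theta f,Y\rangle}{\epsilon^2}-\frac{\|K_\theta f\|^2}{2\epsilon^2}\Big)\,\Pi(df\,|\,\theta)\,\Pi_\theta(d\theta\,|\,T).\tag{2.2}$$
Here $\Pi_\theta(\cdot\,|\,T)$ is the posterior of $\theta$ given $T$ alone. For product priors it is the product of the finite dimensional posteriors. As in [20], the prior may charge parameters outside the class containing the truth. We only require $K_\theta f\in L^2$ to be defined and measurable for almost all $(f,\theta)$. All results concern the exact posterior.

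## 3 Contraction rates

We begin with product priors $\Pi=\Pi_f\otimes\bigotimes_k\beta(\theta_k)\,d\theta_k$.

**Assumption 1.** We have $\sup_k|\theta_{0,k}|\le L$. There are integers $l_j\le Ld_j^2$ and norms $\|\cdot\|_j$ on $\mathbb R^{l_j}$ such that, with $P_j\theta:=(\theta_1,\dots,\theta_{l_j})$,
$$\mathbb P(\|P_jW\|_j>Lx)\le e^{-x^2}\qquad\text{for all }x\ge\sqrt{d_j},\tag{3.1}$$
and $\|(K_\theta-K_0)P_j\|\le\|P_j(\theta-\theta_0)\|_j$ whenever the right-hand side is at most $1/L$.

For bounded $\theta_0$, Assumptions 1 and 2 of [20], imposed on the support of the prior, imply this condition after shifting $j$ by the bandwidth and rescaling the norms. It also holds for every parametric family that is Lipschitz in operator norm, banded or not.

**Assumption 2.** The function $\beta$ is a positive probability density, or a constant, with
$$|\log\beta(x+u)-\log\beta(x)|\le L|u|(1+|x|+|u|)\qquad\text{for all }x,u\in\mathbb R.$$

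This asks for more regularity than [20, Assumption 9], but it covers all examples listed there: Gaussian, Laplace, Cauchy, Student and flat priors.

**Theorem 3.** *Grant Assumptions 1 and 2, and let $\delta\le L\epsilon$ and $\|f_0\|\le R$. There are constants $c_*,C_*,C,D>0$, depending only on $L$ and $R$, with the following property. Let $j\le i$ and $\kappa\ge\epsilon\sqrt{d_j}$, and put*
$$\bar\kappa=\kappa+\epsilon\sqrt{d_i},\qquad\sigma_i=\min\{\|K_0v\|:v\in V_i,\ \|v\|=1\}.$$
*Suppose that $\|K_0(f_0-P_if_0)\|\le\kappa$, that $\bar\kappa\le c_*(\sigma_i\wedge1)$, and that*
$$\Pi_f(f\notin V_i)\le e^{-C_*\kappa^2/\epsilon^2},\qquad\Pi_f\big(f\in V_j:\|f\|\le R,\ \|K_0(f-f_0)\|\le\kappa\big)\ge e^{-\kappa^2/\epsilon^2}.\tag{3.2}$$
*Then*
$$\mathbb E_0\,\Pi\big(f\notin V_i\ \text{ or }\ \|f-P_if_0\|>D\bar\kappa/\sigma_i\ \big|\ Y,T\big)\le Ce^{-\kappa^2/(2\epsilon^2)}.$$

In contrast to [20, Theorem 5], the nuisance parameter does not appear in the small ball condition (3.2). What remains is the condition one would impose for a known operator, cf. [19]. Ill-posedness enters only through the true operator, and there is no lower bound on $\delta$.

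## 4 A hierarchical product prior and the resulting rates

Fix $\lambda>0$. Let $\Pi_0$ be the law of
$$\sum_{|k|\le J}2^{-\alpha|k|}\Phi_k\varphi_k,\qquad\mathbb P(J=j)\propto e^{-\lambda d_j},\quad\alpha\sim\operatorname{Exp}(1),\quad\Phi_k\sim\mathcal N(0,1),\tag{4.1}$$
with all variables independent. It combines a random truncation, as in [6, 19], with a random regularity, as in [14].

**Assumption 4.** For some $t\ge0$ and all $j$, we have $\|K_0\Delta_j\|\le Q2^{-jt}$ and $\|K_0v\|\ge Q^{-1}2^{-jt}\|v\|$ for $v\in V_j$.

**Theorem 5.** *Grant Assumptions 1, 2 and 4, let $\delta\le L\epsilon$, and take $\Pi_f=\Pi_0$. There are constants $D$ and $m_0$ such that, as $\epsilon\to0$,*
$$\mathbb E_0\,\Pi\big(\|f-f_0\|>D\,r(\epsilon)\ \text{ or }\ f\notin V_{j(\epsilon)+m_0}\ \big|\ Y,T\big)\to0,$$
*uniformly in $\delta$, $\theta_0$ and $f_0\in H^s(R)$.*

**Remark 6.** Assumption 4 follows from Assumptions 1 and 4 of [20] with $\sigma_j=2^{-jt}$. Indeed, coercivity gives the lower bound. For the upper bound, $K_0\Delta_j$ is a sum of boundedly many blocks of norm $\lesssim2^{-jt}$. Compared with Theorems 10 and 13 of [20], Theorem 5 removes the logarithms, the restriction $l_j\le2^{jd}$, the lower bound on $\delta$ and self-adjointness. The prior depends neither on the data nor on $s,t,R,\epsilon,\delta$.

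## 5 Adaptation for arbitrary noise levels

From now on $t>0$. If $\delta\gg\epsilon$, the uncertainty about $K_\theta f_0$ left by $T$ can exceed the radius $\kappa$ in (3.2), and the proof of Theorem 3 no longer applies. We therefore turn to dependent priors.

### 5.1 Banded operators

We put the prior on the image of $f$, an idea used for non-linear problems in [15]:
$$\theta\sim\Pi_\theta\ \text{ and }\ g\sim\Pi_0\ \text{ independent},\qquad f=K_\theta^{-1}g.\tag{5.1}$$

**Assumption 7.** The prior $\Pi_\theta$ is carried by a set $\Theta\ni\theta_0$, and there are $m\in\mathbb N_0$ and $a\ge0$ such that:

(a) For all $\theta\in\Theta$, the operator $K_\theta:L^2\to H^t$ is bijective with $Q^{-1}\|f\|\le\|K_\theta f\|_{H^t}\le Q\|f\|$, and $\Delta_iK_\theta\Delta_j=0$ if $|i-j|>m$.

(b) For all $j$, $\ \mathbb E_0\int\|(K_\theta-K_0)\Delta_j\|^2\,\Pi_\theta(d\theta\,|\,T)\lesssim\delta^22^{2aj}$.

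For $m=0$, part (a) follows from [20, Assumption 4]. For $m\ge1$ the bounded invertibility is an additional condition, of the kind proposed in [20, Remark 7].

**Examples 8.** Suppose that (a) holds. Then (b) holds in the following cases.

1. *Model A, with $a=0$.* The set $\Theta\subset\mathbb R^p$ is a convex body, $\Pi_\theta$ is uniform, and $\|K_\theta-K_{\theta'}\|\le L|\theta-\theta'|$.
2. *Banded Model C, with $a=d/2$.* The blocks $\Delta_iK\Delta_j$, $|i-j|\le m$, are independent and uniform on sets $\Theta_{ij}$ whose product is $\Theta$. Each $\Theta_{ij}$ contains the operator norm ball of radius $2^{-jt}/L$ around the true block. For instance, $\Theta$ may consist of all banded $\Sigma+B$ with $\|\Delta_iB\Delta_j\|\le\rho2^{-it}$, where $(2m+1)\rho<1$ and the truth satisfies these bounds with $\rho/2$.

**Theorem 9.** *Consider the prior (5.1) in either of the following situations.*

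*(i) Assumption 7 holds.*

*(ii) $K_\theta\varphi_k=\theta_k\varphi_k$ with $Q^{-1}2^{-|k|t}\le|\theta_{0,k}|\le Q2^{-|k|t}$, and the $\theta_k$ are a priori i.i.d. with density $x^2e^{-x^2/2}/\sqrt{2\pi}$. In this case set $a=0$.*

*Then, as $\epsilon\to0$, uniformly in $\delta\in(0,1]$, $M>0$, $\theta_0$ and $f_0\in H^s(R)$,*
$$\mathbb E_0\,\Pi\Big(\|f-f_0\|>M\big(r(\epsilon)+\delta^{1\wedge s/(t+a)}\big)\ \Big|\ Y,T\Big)\le CM^{-2}+o(1).$$

The density in (ii) is a non-local prior in the sense of [13]. Its zero at the origin regularises the division by $\theta_k$. Thus in Model B a single prior, free of $s,t,R,\epsilon,\delta$, is minimax for all pairs of noise levels.

### 5.2 Fully unknown operators

Consider Model C without any band structure. We assume only
$$\|K_0\Delta_j\|\le Q2^{-jt},\qquad\|P_jK_0v\|\ge Q^{-1}2^{-jt}\|v\|\quad\text{for all }j\text{ and }v\in V_j.\tag{5.2}$$
This covers the operators of Hoffmann and Reiß [10, Assumption 3.1].

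Let $T_j$ be the observed $d_j\times d_j$ matrix and $\eta=\epsilon\vee\delta$. We use either of the two maximal levels
$$\bar J=\max\Big\{j:\eta2^{jt}\sqrt{d_j}\le\frac1{\log(1/\eta)}\Big\},\qquad\bar J=\max\big\{j:d_j\le\eta^{-2},\ \sigma_{\min}(T_j)\ge52\eta\sqrt{d_j}\big\},\tag{5.3}$$
where $\sigma_{\min}$ is the least singular value and $\max\emptyset=0$. The first choice is deterministic. The second is an empirical choice that does not need $t$, modelled on [10, Section 6.1].

Put $N=d_{\bar J}$ and $v(f)=\epsilon^2+\delta^2\|f\|^2$. Draw $f$ from $\Pi_0$ conditioned on $J\le\bar J$. Given $f$, put Jeffreys' prior on the $N\times N$ matrices $K=P_{\bar J}KP_{\bar J}$. Each row has Fisher information $\delta^{-2}\mathrm{Id}+\epsilon^{-2}ff^\top$, so this is the improper prior $v(f)^{N/2}dK$.

Integrating out the $k$-th row produces a constant multiple of $v(f)^{-1/2}\exp\big(-(Y_k-(T_{\bar J}f)_k)^2/(2v(f))\big)$. Hence the marginal posterior is proper and equals
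$$\Pi(df\,|\,Y,T)\propto e^{-S(f)/2}\,\mathbf 1_{V_{\bar J}}(f)\,\Pi_0(df),\qquad S(f)=\frac{\|P_{\bar J}Y-T_{\bar J}f\|^2}{\epsilon^2+\delta^2\|f\|^2}.\tag{5.4}$$
Here $S$ is the classical total least squares criterion.

**Theorem 10.** *Let $\lambda\ge21$ in (4.1). For either choice in (5.3) there is a constant $D$ such that, as $\epsilon\vee\delta\to0$,*
$$\mathbb E_0\,\Pi\big(\|f-f_0\|>D\,r(\epsilon\vee\delta)\ \big|\ Y,T\big)\to0,$$
*uniformly over $K_0$ satisfying (5.2) and $f_0\in H^s(R)$ with $\|f_0\|\ge1/R$. If $\delta\le R\epsilon$, the lower bound on $\|f_0\|$ can be dropped.*

Since $R$ is arbitrary and is not used by the prior, every fixed $f_0\ne0$ in $H^s$ is covered. Note that (5.2) does not make $K_0f_0$ smoother than $H^t$, however smooth $f_0$ is.

### 5.3 General families

The next result requires neither ill-posedness nor Lipschitz conditions.

**Theorem 11.** *Let $\mathcal P\subset L^2\times\ell^2$ be such that $\{(f,K_\theta f,\theta):(f,\theta)\in\mathcal P\}$ is totally bounded in $L^2\times L^2\times\ell^2$. For all $\epsilon,\delta,\zeta>0$ and every estimator $\hat f$ there is a finitely supported prior on $\mathcal P$ such that*
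$$\mathbb E_0\int\|f-f_0\|^2\,\Pi(df\,|\,Y,T)\le2\,\mathbb E_0\|\hat f-f_0\|^2+\zeta\qquad\text{for all }(f_0,\theta_0)\in\mathcal P.$$

So some posterior attains the minimax rate of the family, whatever that rate is. Because the bound holds at each parameter, adaptivity is inherited as well. Fixed point constructions of priors were used by Müller and Norets [18] to obtain frequentist coverage. We apply the idea to posterior risk.

**Corollary 12.** *Let $\Theta\subset\ell^2$ be relatively compact. Suppose that (3.1) holds and that, for all $\theta,\theta'\in\Theta$, all $j$ and all $f,h\in L^2$,*
$$\|P_j(K_\theta-K_{\theta'})P_j\|\le\|P_j(\theta-\theta')\|_j,$$
$$\langle K_\theta f,f\rangle\ge Q^{-1}\|f\|_{H^{-t/2}}^2,\qquad|\langle K_\theta f,h\rangle|\le Q\|f\|_{H^{-t/2}}\|h\|_{H^{-t/2}}.$$
*Fix $s_0>0$ and $R$. For all $\epsilon,\delta\in(0,1)$ there is a prior on $H^{s_0}(R)\times\Theta$ such that, simultaneously for all $s\ge s_0$,*
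$$\sup_{f_0\in H^s(R),\ \theta_0\in\Theta}\mathbb E_0\int\|f-f_0\|^2\,\Pi(df\,|\,Y,T)\le C\,(\epsilon\vee\delta)^{4s/(2s+2t+d)}.$$

**Remark 13.** For self-adjoint operators the displayed conditions are Assumptions 2 and 4 of [20]. No band structure and no relation between $\epsilon$ and $\delta$ is needed.

In Model A, relative compactness means boundedness. In Models B and C it follows from the convention $\Theta\subset\ell^2$ of [20]. Indeed, coercivity then makes $\Sigma$ Hilbert–Schmidt, and $K_\theta=\Sigma^{1/2}A_\theta\Sigma^{1/2}$ with $\|A_\theta\|\le Q$. Hölder's inequality for Schatten norms gives, uniformly in $\theta$,
$$\|K_\theta-P_jK_\theta P_j\|_{HS}\le2Q\|\Sigma^{1/2}\|_{S_4}\|(\mathrm{Id}-P_j)\Sigma^{1/2}\|_{S_4}\to0 .$$

## 6 Lower bounds

Lower bounds of the following type are known, see [4, 5, 10, 11]. We give a version that matches our classes. Fix $\rho\in(0,1)$. Let $\mathcal K_3$ consist of all $\Sigma+B$, where $B$ is a finite matrix with $\|\Sigma^{-1}B\|\vee\|B\Sigma^{-1}\|\le\rho$. Let $\mathcal K_2$ be the subclass of bandwidth $m=0$, and $\mathcal K_1$ the diagonal subclass. All entries are observed with noise level $\delta$. Put
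$$\omega_1=\delta^{1\wedge s/t},\qquad\omega_2=\delta^{1\wedge2s/(2t+d)},\qquad\omega_3=r(\delta).$$

**Proposition 14.** *Let $R\ge2$. There is $c>0$ such that, for small $\epsilon$ and $\delta$, for $\nu\in\{1,2,3\}$ and for every possibly randomised estimator $\hat f$,*
$$\sup_{f\in H^s(R),\,K\in\mathcal K_\nu}\mathbb P_{f,K}\big(\|\hat f-f\|\ge c(r(\epsilon)+\omega_\nu)\big)\ge\tfrac18.$$
*For $\nu=3$ the supremum may be restricted to $\|f\|\ge1$.*

A draw from a posterior is a randomised estimator. For small $\rho$ the classes $\mathcal K_1$, $\mathcal K_2$, $\mathcal K_3$ are covered by Theorem 9(ii), Example 8.2 and Theorem 10, respectively, so those rates are sharp. The operators used in the proof form a relatively compact family with $\theta=B$, so Corollary 12 is sharp too.

## 7 Proofs

We use two standard Gaussian bounds. If $\Gamma$ is an orthogonal projection of rank $n$, then $\mathbb P(\|\Gamma Z\|>\sqrt n+x)\le e^{-x^2/2}$. If $G$ is an $N\times p$ standard Gaussian matrix, then by [3, Theorem II.13] each of the inequalities
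$$\max_{|u|=1}|Gu|\le\sqrt N+\sqrt p+x,\qquad\min_{|u|=1}|Gu|\ge\sqrt N-\sqrt p-x\tag{7.1}$$
fails with probability at most $e^{-x^2/2}$.

The first lemma shows that the posterior of $\theta$ given $T$ concentrates like the noise itself.

**Lemma 15.** *Grant Assumptions 1 and 2, and let $\Theta_j(x)=\{\theta:\|P_j(\theta-\theta_0)\|_j\le3L\delta x\}$. There are $c,C>0$, depending only on $L$, such that for $\sqrt{d_j}\le x\le c/\delta$ we have $\Pi_\theta(\Theta_j(x)^c\,|\,T)\le e^{-x^2}$ with probability at least $1-Ce^{-x^2}$.*

*Proof.* We work on the event where $\|P_jW\|_j\le Lx$ and $\max_{k\le l_j}|T_k|\le L+1$. For small $c$ its complement has probability at most $e^{-x^2}+2Lx^4e^{-1/(2\delta^2)}\le Ce^{-x^2}$.

Let $U,U'$ be independent standard normal variables. Given $T$, the variables $(\theta_k-T_k)/\delta$ are independent. Their densities with respect to $\mathcal N(0,1)$ are $q_k=e^{h_k}/\mathbb Ee^{h_k(U)}$, where
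$$h_k(u)=\log\frac{\beta(T_k+\delta u)}{\beta(T_k)},\qquad|h_k(u)|\le L(L+2)\delta|u|+L\delta^2u^2\quad(k\le l_j).$$
Jensen's inequality, symmetry, and $\cosh(y+z)\le e^{y^2/2+|z|}$ yield, for small $c$,
$$\mathbb Eq_k(U)^2\le\mathbb Ee^{2h_k(U)-2h_k(U')}=\mathbb E\cosh\big(2h_k(U)-2h_k(U')\big)\le\mathbb Ee^{C\delta^2(U^2+U'^2)}\le e^{4C\delta^2}.$$
By the Cauchy–Schwarz inequality and (3.1),
$$\Pi_\theta\big(\|P_j(\theta-T)\|_j>2L\delta x\,\big|\,T\big)\le e^{-2x^2}e^{2C\delta^2l_j}\le e^{-x^2},$$
because $\delta^2l_j\le L\delta^2x^4\le Lc^2x^2$. The triangle inequality completes the proof. ∎

**Lemma 16.** *Let $t\ge0$, $f_0\in H^s(R)$, and $\|K_0\Delta_i\|\le Q2^{-it}$ for all $i$. For each $j\ge1$ there is a set $B_j\subset V_j$ containing $P_jf_0$ such that $\Pi_0(B_j)\ge e^{-Cd_j}$ and*
$$\|f-f_0\|\le C2^{-js},\qquad\|K_0(f-f_0)\|\le C2^{-j(s+t)}\qquad\text{for all }f\in B_j.$$

*Proof.* Put $\rho_i=2^{-js-(j-i)(t+1)}$ and
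$$B_j=\{f\in V_j:\|\Delta_i(f-f_0)\|\le\rho_i\text{ for all }i\le j\}.$$
The two norm bounds follow by summing over the levels, using $\|\Delta_if_0\|\le R2^{-is}$ for $i>j$.

The event $\{J=j,\ 0\le\alpha-s-d/2\le1/j\}$ has prior probability $\gtrsim j^{-1}e^{-\lambda d_j}$. On it, $\tau_i:=2^{-\alpha i}\simeq2^{-i(s+d/2)}$ for $i\le j$. Let $n_i$ be the number of indices on level $i$, and put
$$u_i=\frac{\rho_i}{\tau_i\sqrt{n_i}}\simeq2^{-(j-i)(s+t+1)}.$$
The constraint on level $i$ holds if $|\Phi_k-\langle f_0,\varphi_k\rangle/\tau_i|\le u_i$ for all $|k|=i$. Since $\mathbb P(|\Phi_k-y|\le u)\ge\sqrt{2/\pi}\,ue^{-y^2-u^2}$, the logarithm of the probability of this event is at least
$$-Cn_i(1+j-i)-\tau_i^{-2}\|\Delta_if_0\|^2\ge-C'2^{id}(1+j-i).$$
The sum over $i\le j$ is at least $-C''d_j$. ∎

### 7.1 Proof of Theorem 3

We use the testing method of [7], conditionally on $T$. Put $n=\kappa^2/\epsilon^2$ and
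$$C_1=1+3L^2R,\qquad C_*=3+C_1+C_1^2/2,\qquad x=\sqrt{C_*n+d_i}.$$
Then $\kappa\le\epsilon x\le\sqrt{C_*}\bar\kappa$. Choose $c_*$ so small that Lemma 15 applies to $\Theta_j(\sqrt n)$ and $\Theta_i(x)$, and that $3L\delta x\le(\sigma_i/2)\wedge(1/L)$. Outside an event of probability $Ce^{-n}$ both conclusions of the lemma hold. Fix such a value of $T$.

The posterior is proportional to $\mathcal L\,d\Pi_T$, where $\Pi_T=\Pi_f\otimes\Pi_\theta(\cdot\,|\,T)$ and
$$\mathcal L(f,\theta)=\exp\Big(\frac{\langle K_\theta f-g_0,Z\rangle}\epsilon-\frac{\|K_\theta f-g_0\|^2}{2\epsilon^2}\Big).$$
The noise $Z$ is independent of $T$.

*Step 1: the denominator.* Let $B$ be the product of the small ball in (3.2) with $\Theta_j(\sqrt n)$. Then $\Pi_T(B)\ge e^{-n}/2$, and on $B$
$$\|K_\theta f-g_0\|\le3L\delta\sqrt n\,R+\kappa\le C_1\kappa .$$
Let $\bar h$ be the $\Pi_T$-average of $K_\theta f-g_0$ over $B$. With probability at least $1-e^{-n/2}$ we have $\langle\bar h,Z\rangle/\epsilon\ge-C_1n$. On that event Jensen's inequality gives
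$$\int\mathcal L\,d\Pi_T\ge\tfrac12e^{-n-C_1n-C_1^2n/2}\ge e^{-(C_*-1)n}.\tag{7.2}$$

*Step 2: the test.* Let $\Gamma$ project onto $K_0V_i$, and let $\mathcal A=\{\|\Gamma(Y-g_0)\|\le2\epsilon x\}$. Then $\mathbb P_0(\mathcal A^c)\le e^{-x^2/2}$.

Take $f\in V_i$ and $\theta\in\Theta_i(x)$, and write $h=f-P_if_0$. From
$$K_\theta f-g_0=K_0h+(K_\theta-K_0)f-K_0(f_0-P_if_0)$$
we obtain
$$\|\Gamma(K_\theta f-g_0)\|\ge\sigma_i\|h\|-3L\delta x(\|h\|+R)-\kappa\ge\sigma_i\|h\|/2-C_1\epsilon x.$$
Let $D=2(C_1+5)\sqrt{C_*}$. If $\|h\|>D\bar\kappa/\sigma_i$, the last expression exceeds $5\epsilon x$. In that case
$$\mathbb P_{f,\theta}(\mathcal A)\le\mathbb P(\|\Gamma Z\|>3x)\le e^{-2x^2}.$$

*Step 3: conclusion.* Let $E$ be the set whose posterior mass is to be bounded. We have $\Pi_T(f\notin V_i\text{ or }\theta\notin\Theta_i(x))\le2e^{-C_*n}$. Fubini's theorem and Step 2 give
$$\mathbb E_0\Big[\mathbf 1_{\mathcal A}\int_E\mathcal L\,d\Pi_T\ \Big|\ T\Big]=\int_E\mathbb P_{f,\theta}(\mathcal A)\,d\Pi_T\le3e^{-C_*n}.$$
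Dividing by (7.2) and adding the exceptional probabilities proves the claim. ∎

### 7.2 Proof of Theorem 5

Let $j=j(\epsilon)$ and $\kappa^2=C_2\epsilon^2d_j$. By Lemma 16 and (2.1), for large $C_2$ the small ball condition in (3.2) holds with an enlarged $R$. Moreover $\|K_0(f_0-P_if_0)\|\le\kappa$ for all $i\ge j$.

Since $\Pi_0(J>i)\lesssim e^{-\lambda d_i}$, the first condition in (3.2) holds for $i=j+m_0$ with a large constant $m_0$. Finally, $\bar\kappa\to0$ and
$$\bar\kappa/\sigma_i\lesssim\epsilon2^{jt}\sqrt{d_j}\simeq r(\epsilon)\to0,\qquad\|f_0-P_if_0\|\lesssim r(\epsilon).$$
Theorem 3 applies, and $\kappa^2/\epsilon^2\to\infty$. ∎

### 7.3 Proof of Theorem 9

Under (5.1) the posterior (2.2) is the product of $\Pi_\theta(\cdot\,|\,T)$ and the posterior of $g$ in the direct model $Y=g+\epsilon Z$. Let $(g,\theta)$ be a draw from it. Since $Y$ and $T$ are independent under $\mathbb P_0$, the variables $g$ and $\theta$ are also independent unconditionally.

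*Step 1: the image.* The band structure gives $2^{it}\|\Delta_ig_0\|\le Q\|\sum_{|j-i|\le m}\Delta_jf_0\|$, with $m=0$ in case (ii). Hence $\|g_0\|_{H^{s+t}}\lesssim R$.

Apply Theorem 5 to the identity operator, with $(s+t,0)$ in place of $(s,t)$. This leaves $j(\epsilon)$ unchanged. With probability tending to one, $g\in V_i$ for $i=j(\epsilon)+m_0$, and $\|g-g_0\|\lesssim2^{-i(s+t)}$. On this event
$$\|g-g_0\|_{H^t}\le2^{it}\|g-g_0\|+\|g_0-P_ig_0\|_{H^t}\lesssim r(\epsilon).\tag{7.3}$$

*Step 2: inversion.* We have
$$f-f_0=K_\theta^{-1}(g-g_0)+K_\theta^{-1}(K_0-K_\theta)f_0,$$
and we claim that
$$\mathbb E\big[\|f-f_0\|^2\,\big|\,g\big]\lesssim\|g-g_0\|_{H^t}^2+\sum_j\|\Delta_jf_0\|^2\big(1\wedge\delta^22^{2j(t+a)}\big).\tag{7.4}$$

In case (i), $\|K_\theta^{-1}\|_{H^t\to L^2}\le Q$. The band structure yields
$$\|(K_\theta-K_0)f_0\|_{H^t}^2\le(2m+1)\sum_j\|\Delta_jf_0\|^2\Big(4Q^2\wedge2^{2(j+m)t}\|(K_\theta-K_0)\Delta_j\|^2\Big).$$
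Assumption 7(b) now gives (7.4).

In case (ii), fix $k$ and put $\mu=T_k/(1+\delta^2)$ and $\tau^2=\delta^2/(1+\delta^2)$. The posterior of $\theta_k$ has density $x^2/(\mu^2+\tau^2)$ with respect to $\mathcal N(\mu,\tau^2)$. Therefore
$$\mathbb E[\theta_k^{-2}\,|\,T]=\frac1{\mu^2+\tau^2},\qquad\mathbb E\Big[\frac{(\theta_k-\theta_{0,k})^2}{\theta_k^2}\,\Big|\,T\Big]=\frac{(\mu-\theta_{0,k})^2+\tau^2}{\mu^2+\tau^2}.$$
For $\delta\le1$ we have
$$\mu^2+\tau^2\ge\frac{T_k^2+\delta^2}4\ge\frac{\theta_{0,k}^2+\delta^2}{8(1+W_k^2)},\qquad(\mu-\theta_{0,k})^2+\tau^2\lesssim\delta^2(1+W_k^2).$$
The two unconditional expectations are thus $\lesssim2^{2|k|t}$ and $\lesssim1\wedge\delta^22^{2|k|t}$. Summing over $k$ gives (7.4).

*Step 3: conclusion.* Let $\gamma=1\wedge s/(t+a)$. Since $1\wedge y\le y^\gamma$, the sum in (7.4) is at most $R^2\delta^{2\gamma}$. Combine this with (7.3) and Markov's inequality. ∎

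*Verification of Examples 8.* In Model A, let $\hat\theta$ be the Euclidean projection of $T$ onto $\Theta$. Then $|\hat\theta-\theta_0|\le\delta|W|$. Along every ray from $\hat\theta$ into $\Theta$, the posterior density of the radius $y$ is $y^{p-1}e^{-y^2/(2\delta^2)}$ times a non-increasing function. Hence $\int|\theta-\hat\theta|^2\,\Pi_\theta(d\theta\,|\,T)\le p\delta^2$, which gives (b) with $a=0$.

In Model C, consider one block. Let $\varrho=2^{-jt}/L$ and $w^2=\mathbb E\|W_{ij}\|^2$, so that $w^2\lesssim d_j$ by (7.1). By (a), $\Theta_{ij}$ has diameter $\lesssim\varrho$. If $\delta w\ge\varrho/4$, the squared error is therefore $\lesssim\delta^2w^2$.

Otherwise $\mathbb P(\delta\|W_{ij}\|>\varrho/2)\le4\delta^2w^2/\varrho^2\le1/4$. This event contributes $\lesssim\delta^2w^2$ to the expected squared error. On its complement, $\mathcal N(T_{ij},\delta^2\mathrm{Id})$ gives mass at least $3/4$ to $\Theta_{ij}$. The posterior is then at most $\frac43\mathcal N(T_{ij},\delta^2\mathrm{Id})$, and the contribution is again $\lesssim\delta^2w^2$. Summing over the at most $2m+1$ blocks of $(K_\theta-K_0)\Delta_j$ gives (b) with $a=d/2$. ∎

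### 7.4 Proof of Theorem 10

Let $j=j(\eta)$, $n=d_j$ and $f_*=P_jf_0$. For $f\in V_{\bar J}$ define
$$x(f)=\frac{(\epsilon,-\delta f)}{\sqrt{v(f)}},\qquad z(f)=\frac{P_{\bar J}K_0(f_0-f)}{\sqrt{v(f)}},\qquad G=[\,P_{\bar J}Z,\ W_{\bar J}\,].$$
Then $x(f)$ is a unit vector, $G$ is an $N\times(N+1)$ matrix, and
$$S(f)=|z(f)+Gx(f)|^2 .$$

*Step 1: the good event.* Let $m_0$ be any constant. With probability tending to one,
$$\bar J\ge j+m_0,\qquad N\le\eta^{-2},\qquad\sigma_{\min}(P_{\bar J}K_0|_{V_{\bar J}})\ge48\,\delta\sqrt N.\tag{7.5}$$
For the first choice in (5.3), this follows from (2.1) and (5.2) once $\eta$ is small. For the second, it follows in the same way on the event that $\|W_i\|\le4\sqrt{d_i}$ for all $i\ge j$. By (7.1) that event has probability tending to one.

For $j\le i\le\bar J$, let $E_i=\mathbb R\times V_i$ and let $\Gamma_i$ project onto $P_{\bar J}K_0(\mathbb Rf_0+V_i)$. Both spaces have dimension at most $2d_i$. For a deterministic value of $\bar J$, apply (7.1) with $x=\sqrt{d_i}$. With probability at least $1-3e^{-d_i/2}$, all unit vectors $u\in E_i$ satisfy $|\Gamma_iGu|\le4\sqrt{d_i}$ and $\big||Gu|-\sqrt N\big|\le\frac52\sqrt{d_i}$. Consequently
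$$|\Gamma_iGu|\le4\sqrt{d_i},\qquad\big||Gu|^2-N\big|\le12\sqrt{Nd_i}.\tag{7.6}$$
Take a union bound over $i\ge j$ and the $O(\log(1/\eta))$ possible values of $\bar J$. Since $n$ grows polynomially in $1/\eta$, the bounds (7.6) hold for all $j\le i\le\bar J$ with probability tending to one. From now on we assume (7.5) and (7.6).

*Step 2: expansion of $S$.* Let $f\in V_i$ with $j\le i\le\bar J$. Write $x,z$ for $x(f),z(f)$, and $x_*,z_*$ for $x(f_*),z(f_*)$. We use the elementary inequality $\big|p/|p|-q/|q|\big|\le2|p-q|/(|p|\vee|q|)$. Together with (7.5) it gives
$$\sqrt N\,|x-x_*|\le\frac{2\delta\sqrt N\|f-f_*\|}{\sqrt{v(f)\vee v(f_*)}}\le\frac{\|P_{\bar J}K_0(f-f_*)\|}{24\sqrt{v(f)\vee v(f_*)}}\le\frac{|z|+|z_*|}{24}.$$
Since $x$ and $x_*$ are unit vectors in $E_i$, (7.6) yields
$$\big||Gx|^2-|Gx_*|^2\big|=\big|\langle(G^\top G-N\,\mathrm{Id})(x-x_*),x+x_*\rangle\big|\le\sqrt{d_i}\,(|z|+|z_*|).$$
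Moreover $\Gamma_iz=z$, so $2|\langle z,Gx\rangle|\le8\sqrt{d_i}\,|z|$. With $S_*=|Gx_*|^2$, which does not depend on $f$, we obtain
$$\big|S(f)-S_*-|z|^2\big|\le9\sqrt{d_i}\,|z|+\sqrt{d_i}\,|z_*|\le\tfrac12|z|^2+\tfrac12|z_*|^2+41d_i.\tag{7.7}$$
The dimension $N$ no longer appears.

*Step 3: posterior mass.* Let $B_j$ be the set from Lemma 16. For small $\eta$ we have $v(f)\ge\eta^2/(4R^2)$ on $B_j$, because either $\|f_0\|\ge1/R$ or $\delta\le R\epsilon$. Hence $|z(f)|^2\lesssim n$ on $B_j$, and in particular $|z_*|^2\lesssim n$. By (7.7) and Lemma 16,
$$\int_{V_{\bar J}}e^{-(S-S_*)/2}\,d\Pi_0\ge e^{-C_3n}.$$
Let $i=j+m_0$. By (7.7) and $\lambda\ge21$,
$$\int_{V_{\bar J}\setminus V_i}e^{-(S-S_*)/2}\,d\Pi_0\lesssim e^{Cn}\sum_{i'>i}e^{-(\lambda-20.5)d_{i'}}\lesssim e^{Cn-d_i/2},$$
$$\int_{V_i\cap\{|z|^2>C_4n\}}e^{-(S-S_*)/2}\,d\Pi_0\le e^{Cn+21d_i-C_4n/4}.$$
The constants $C$ and $C_3$ do not depend on $m_0$. Choose first $m_0$ and then $C_4$ large. The posterior then gives mass $1-O(e^{-n})$ to $\{f\in V_i:|z(f)|^2\le C_4n\}$.

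For such $f$ put $h=f-P_if_0$. By (5.2),
$$Q^{-1}2^{-it}\|h\|\le\|P_{\bar J}K_0h\|\le\sqrt{C_4n\,v(f)}+\|K_0(f_0-P_if_0)\|\lesssim\eta\sqrt n\,(1+\|h\|).$$
Thus $\|h\|\lesssim r(\eta)(1+\|h\|)$ by (2.1). For small $\eta$ this gives $\|h\|\lesssim r(\eta)$, and so $\|f-f_0\|\lesssim r(\eta)$. ∎

### 7.5 Proof of Theorem 11

Let $\rho=\sup_{\mathcal P}\|f\|$. Projecting $\hat f$ onto the ball of radius $\rho$ does not increase its risk, so we may assume $\|\hat f\|\le\rho$. For $p=(f_0,\theta_0)\in\mathcal P$ and a prior $\Pi$ on $\mathcal P$, define
$$\psi(p,\Pi)=\mathbb E_p\int\|f-f_0\|^2\,\Pi(df\,|\,Y,T)-2\,\mathbb E_p\|\hat f-f_0\|^2.$$
Both losses are bounded by $4\rho^2$ and are $4\rho$-Lipschitz in $f_0$. The total variation distance between the laws under $(f,\theta)$ and $(f',\theta')$ is at most $\|K_\theta f-K_{\theta'}f'\|/\epsilon+\|\theta-\theta'\|/\delta$.

Hence $\psi(\cdot,\Pi)$ is Lipschitz in $(f,K_\theta f,\theta)$, with a constant independent of $\Pi$. By total boundedness it suffices to consider a fine finite net $p_1,\dots,p_n\in\mathcal P$ and to find a prior $\pi$ on it such that $\psi_i(\pi):=\psi(p_i,\pi)\le0$ for all $i$.

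The likelihood ratios are almost surely positive and finite. By dominated convergence, each $\psi_i$ is therefore continuous on the closed simplex.

Suppose that the true parameter is drawn from $\pi$. Given the data, the truth and a posterior draw are independent with the same law. Their expected squared distance is thus twice the Bayes risk of the posterior mean. The posterior mean minimises the Bayes risk, so
$$\sum_i\pi_i\psi_i(\pi)\le0\qquad\text{for every }\pi.\tag{7.8}$$

By Brouwer's theorem, Nash's map
$$\pi\mapsto\Big(\frac{\pi_i+\psi_i(\pi)^+}{1+\sum_k\psi_k(\pi)^+}\Big)_{i\le n}$$
has a fixed point $\pi$ in the simplex. It satisfies $\psi_i(\pi)^+=\pi_i\sum_k\psi_k(\pi)^+$ for all $i$. If the sum were positive, we would have $\psi_i(\pi)>0$ whenever $\pi_i>0$, contradicting (7.8). Therefore $\psi_i(\pi)\le0$ for all $i$. ∎

### 7.6 Proof of Corollary 12

The set $\mathcal P=H^{s_0}(R)\times\Theta$ satisfies the hypothesis of Theorem 11, because $K_\theta f\in H^{t/2}(QR)$ on $\mathcal P$. Let $\eta=\epsilon\vee\delta$ and $\zeta=\eta^2$. It remains to construct one estimator with the asserted risk for all $s$. We combine the Galerkin method [5, 10] with the selection rule of [8].

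Choose a measurable $\hat\theta_j\in\Theta$ that minimises $\|P_j(T-\theta)\|_j$ up to $\delta$. Then $\|P_j(\hat\theta_j-\theta_0)\|_j\le\delta(2\|P_jW\|_j+1)$. Put $A_j=P_jK_{\hat\theta_j}|_{V_j}$ and $\hat f_j=A_j^{-1}P_jY$. Coercivity gives, for $u\in V_j$,
$$\|A_j^{-1}u\|\le2^{jt/2}\|A_j^{-1}u\|_{H^{-t/2}}\le Q2^{jt/2}\|u\|_{H^{t/2}}\le Q2^{jt}\|u\|.$$
We decompose
$$A_j(\hat f_j-P_jf_0)=\epsilon P_jZ+P_j(K_0-K_{\hat\theta_j})P_jf_0+P_jK_0(f_0-P_jf_0).$$
The last term has $H^{t/2}$-norm at most $Q2^{-jt/2}\|f_0-P_jf_0\|$. Hence $\|\hat f_j-f_0\|\le b_j+\xi_j$, where
$$b_j=(1+Q^2)\|f_0-P_jf_0\|,\qquad\xi_j=Q2^{jt}\big(\epsilon\|P_jZ\|+R\delta(2\|P_jW\|_j+1)\big).$$
By (3.1) there is $C_5=C_5(L,Q,R)$ with $\mathbb P(\xi_j>C_5\eta2^{jt}x)\le2e^{-x^2}$ for $x\ge\sqrt{d_j}$. Put $v_j=C_5\eta2^{jt}\sqrt{d_j}$ and $\xi=\sup_j(\xi_j-v_j)^+$. Then
$$\mathbb E\xi^2\lesssim\eta^2\sum_j2^{2jt}e^{-d_j}\lesssim\eta^2.$$

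Let $\bar j$ be the smallest level with $2^{\bar j(t+d/2)}\ge1/\eta$. Define
$$H(j)=\max_{j\le i\le\bar j}\big(\|\hat f_i-\hat f_j\|-2v_i\big)^+,\qquad\hat j=\arg\min_{j\le\bar j}\{H(j)+2v_j\}.$$
Since $b_j$ decreases and $v_j$ increases, $H(j)\le2b_j+2\xi$. For every $j\le\bar j$,
$$\|\hat f_{\hat j}-\hat f_j\|\le H(j\wedge\hat j)+2v_{j\vee\hat j}\le2H(j)+4v_j.$$
Thus $\|\hat f_{\hat j}-f_0\|\le5(b_j+v_j+\xi)$. For $j=j(\eta)\le\bar j$ we have $b_j+v_j\le Cr(\eta)$, with $C$ independent of $s$. ∎

### 7.7 Proof of Proposition 14

We use Assouad's lemma [21, Theorem 2.12]. Suppose that $f_w=f^\circ+hu_w$, where $u_w=\sum_{k\in I}w_k\varphi_k$ and $w\in\{0,1\}^I$. Suppose also that the laws for neighbouring $w$ are at total variation distance at most $1/2$. Then every estimator of $w$ has expected Hamming error at least $|I|/4$ for some $w$. This error is at most $|I|$, so it is at least $|I|/8$ with probability at least $1/8$. Rounding $\hat f$ shows that $\|\hat f-f_w\|\ge|h|\sqrt{|I|/32}$ with probability at least $1/8$.

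In each family below, neighbouring laws differ by a shift of $c$ standard deviations in one observed coordinate. For a small constant $c$, all parameters lie in the stated classes.

*The term $r(\epsilon)$.* Take $K=\Sigma$, let $I$ be level $j=j(\epsilon)$, and put $f_w=\varphi_l+c\epsilon2^{jt}u_w$ with $|l|=0$. Then $|h|\sqrt{|I|}\simeq r(\epsilon)$.

*Diagonal operators.* Take $I=\{l\}$ with $|l|=j$, and put
$$K_w=\Sigma+c\delta w\langle\cdot,\varphi_l\rangle\varphi_l,\qquad f_w=2^{-js}(1+c\delta2^{jt}w)^{-1}\varphi_l.$$
Then $K_wf_w$ does not depend on $w$. The choice $j=0$ gives the bound $\delta$, and $2^{jt}\simeq1/\delta$ gives $\delta^{s/t}$. The same two choices apply to the one-parameter family $K_\theta\varphi_k=2^{-|k|t}(1+\rho\sin(2^{|k|t}\theta))\varphi_k$ with $\theta\in\{0,c\delta\}$. So the rate for Model A cannot be improved in general either.

*Banded and full operators.* Let $I$ consist of all indices on level $j$ other than $l$, and put
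$$K_w=\Sigma+c\delta\langle\cdot,\varphi_l\rangle u_w,\qquad f_w=2^{-|l|s}\big(\varphi_l-c\delta2^{jt}u_w\big).$$
Again $K_wf_w=2^{-|l|s}\Sigma\varphi_l$ does not depend on $w$.

For $\mathcal K_3$ take $|l|=0$ and $j=j(\delta)$. This gives $|h|\sqrt{|I|}\simeq r(\delta)$ and $\|f_w\|\ge1$.

For $\mathcal K_2$ take $|l|=j$ and $2^{j(t+d/2)}\simeq1/\delta$. This gives $|h|\sqrt{|I|}\simeq\delta^{2s/(2t+d)}$. The bound $\delta$ is inherited from $\mathcal K_1\subset\mathcal K_2$. ∎
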